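\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\paragraph[1]{\medskip\noindent\emph{#1.}~}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\hsB}{\langle B\rangle}
\newcommand{\hsE}{\langle E\rangle}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\Suf}{\mathrm{Suf}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}

\title{A Short Proof that the Logic of Prefixes and Suffixes\\
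       is \expspace-Complete under Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the interval temporal logic $\BE$ of prefixes and suffixes,
interpreted over finite homogeneous structures. Della Monica, Montanari,
Puppis, and Sala proved that its satisfiability problem is
\expspace-complete, by first reducing formulas to bounded modal depth and then
building automata from logical types. We give a proof that needs neither step.
We translate formulas directly into deterministic automata, with one subset
construction for each suffix modality. The expected tower of exponentials does
not arise: the suffixes of any one word reach only exponentially many states,
because the subsets they reach form a chain. We also include a short proof of
hardness, and recover the normal form theorem of those authors as a consequence.
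\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the satisfiability problem for $\BE$, the fragment of
Halpern and Shoham's interval logic $\HS$~\cite{HS91} whose two modalities
$\hsB$ and $\hsE$ range over the proper prefixes and the proper suffixes of an
interval. If intervals can be labelled arbitrarily, the problem is
undecidable~\cite{BDGMS14,Lod00}. We work over finite linear orders and assume
\emph{homogeneity}: the letters true on an interval are those true at each of
its points. Formulas then define languages of finite words.

Under this assumption, Molinari et al.~\cite{MMMPP16} gave a non-elementary
decision procedure for all of $\HS$. The complexity of related logics varies
widely. The logic of sub-intervals is \pspace-complete~\cite{BMMPS22}, and it
remains so when one of $\hsB$ and $\hsE$ is added~\cite{BMPS23}. The logic of
the chop operator corresponds to star-free expressions with complement, and is
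therefore non-elementary~\cite{Sto74}. For $\BE$, Bozzelli et
al.~\cite{BMMPS19} established \expspace-hardness. An elementary upper bound
was harder to obtain; in particular, the descriptors on which the procedure
of~\cite{MMMPP16} is based admit no elementary size bound, even for
$\BE$~\cite{BMP19}.

The gap was closed by Della Monica, Montanari, Puppis, and Sala~\cite{DMPS23},
whose proof of membership in \expspace{} is the only one we know of. It begins
by bounding the number of endpoints of overlapping minimal witnesses of a
formula, through a decomposition into chains and anti-chains and a
minimal-counterexample argument. These endpoints are then marked with fresh
letters, so that the formula can be rewritten into a \emph{shallow normal form}
of bounded modal depth. Finally, shallow formulas are turned into automata by
composing logical types parameterised by left and right contexts.

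Here we show that the plain inductive translation of formulas into
deterministic automata already works in exponential space. In this
translation, $\hsB$ adds one bit to a state, while $\hsE$ calls for a subset
construction, which records the states reached on the proper suffixes of the
input. The quantity to control is \emph{the number of distinct states reached
on the suffixes of one word}. Longer suffixes give larger subsets, so a subset
construction increases this number by at most one. It therefore stays singly
exponential, and it bounds the cardinality of every subset that is ever built.
This observation (Lemma~\ref{lem:chain}) is the only non-routine step of the
proof.

Several ingredients are taken from earlier work. The subset construction is
due to Rabin and Scott~\cite{RS59}. Our states resemble the descriptors
of~\cite{MMMPP16}, except that they depend on the formula and store a bit,
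rather than a set, for the prefixes. The monotonicity of modal information
along nested intervals is a familiar tool in this area (see,
e.g.,~\cite{BMMPS22,BMPS24}); we apply it to sets of automaton states. The
closest precursor of Lemma~\ref{lem:chain} is the bound on overlapping
witnesses in~\cite{DMPS23}, which we rederive in Remark~\ref{rem:witnesses}.
Our hardness proof adapts the tiling reduction of~\cite{BMMPS19}. The only
results we use without proof are Savitch's theorem and the
\expspace-completeness of corridor tiling.

Section~\ref{sec:prelims} fixes the notation, and Section~\ref{sec:automaton}
constructs the automaton. Section~\ref{sec:complexity} proves
\expspace-completeness and deduces the normal form theorem of~\cite{DMPS23}.
Section~\ref{sec:conclusions} contains some closing remarks.

\section{Preliminaries}\label{sec:prelims}

The formulas of $\BE$ over a finite non-empty set $\Sigma$ of propositional
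letters are given by
\[
  \varphi ~::=~ p ~\mid~ \neg\varphi ~\mid~ \varphi\vee\varphi ~\mid~
  \hsB\varphi ~\mid~ \hsE\varphi \qquad (p\in\Sigma).
\]
The \emph{size} $|\varphi|$ is the number of nodes in the syntax tree of
$\varphi$. When a formula is the input of an algorithm, we take $\Sigma$ to be
the set of letters occurring in it.

An \emph{interval structure} consists of a finite order $\{0,\dots,N\}$ and a
label $\sigma([x,y])\subseteq\Sigma$ for each interval $[x,y]$, with $x\le y$.
A letter holds at the intervals whose label contains it. The formula
$\hsB\varphi$ holds at $[x,y]$ if $\varphi$ holds at some $[x,z]$ with
$x\le z<y$, and $\hsE\varphi$ holds at $[x,y]$ if $\varphi$ holds at some
$[z,y]$ with $x<z\le y$.

\paragraph{Homogeneity assumption}
A structure is \emph{homogeneous} if
$\sigma([x,y])=\bigcap_{x\le z\le y}\sigma([z,z])$ for every interval $[x,y]$.
The truth of a formula at $[x,y]$ then depends only on the word
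$\sigma([x,x])\cdots\sigma([y,y])$, whose \emph{symbols} are subsets of
$\Sigma$. Every non-empty word arises in this way, so we can evaluate formulas
directly on words. \emph{From now on, words and their prefixes, suffixes, and
factors are always non-empty.} Boolean connectives have their usual meaning,
and
\begin{itemize}
\item $w\models p$ iff $p$ belongs to every symbol of $w$;
\item $w\models\hsB\varphi$ iff $v\models\varphi$ for some proper prefix $v$ of $w$;
\item $w\models\hsE\varphi$ iff $v\models\varphi$ for some proper suffix $v$ of $w$.
\end{itemize}
A \emph{model} of $\varphi$ is a word $w$ such that $w\models\varphi$. Thus
$\varphi$ holds at some interval of some homogeneous structure iff it has a
model, in which case it is called \emph{satisfiable}. Two formulas are
\emph{equi-satisfiable} if both or neither are satisfiable. We write $[P]$ for
the truth value, $0$ or $1$, of a statement $P$.

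\section{A doubly exponential automaton for $\BE$}\label{sec:automaton}

The upper bound rests on the following translation.

\begin{theorem}\label{thm:automaton}
The models of a $\BE$ formula $\varphi$ of size $n$ are recognized by a
deterministic finite automaton whose states are strings of length at most
$2^{n^2}$ over a fixed alphabet. Given $\varphi$, one can compute the
transition from a given state on a given symbol, and test whether a given
state is final, in space $2^{O(n^2)}$.
\end{theorem}

We first describe the states and the transitions, and then bound the size of
the states.

\subsection{Summaries}

\begin{definition}\label{def:summary}
The \emph{$\varphi$-summary} $s_\varphi(w)$ of a word $w$ is defined by
induction on $\varphi$:
\begin{align*}
  s_p(w) &= [w\models p], \\
  s_{\neg\alpha}(w) &= s_\alpha(w), \\
  s_{\alpha\vee\beta}(w) &= \big(s_\alpha(w),\, s_\beta(w)\big), \\
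  s_{\hsB\alpha}(w) &= \big(s_\alpha(w),\, [w\models\hsB\alpha]\big), \\
  s_{\hsE\alpha}(w) &= \{\, s_\alpha(v) : v \text{ is a proper suffix of } w \,\}.
\end{align*}
\end{definition}

Summaries can be maintained while a word is read from left to right, and they
determine whether the formula holds.

\begin{lemma}\label{lem:update}
Define the functions $\init_\varphi$, $\nxt_\varphi$, and $\acc_\varphi$
recursively by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 \varphi & \init_\varphi(a) & q & \nxt_\varphi(q,a) & \acc_\varphi(q) \\ \hline
 p & [p\in a] & b & b\wedge[p\in a] & b \\
 \neg\alpha & \init_\alpha(a) & r & \nxt_\alpha(r,a) & \neg\,\acc_\alpha(r) \\
 \alpha\vee\beta & (\init_\alpha(a),\init_\beta(a)) & (r,t)
   & (\nxt_\alpha(r,a),\nxt_\beta(t,a)) & \acc_\alpha(r)\vee\acc_\beta(t) \\
 \hsB\alpha & (\init_\alpha(a),0) & (r,b)
   & (\nxt_\alpha(r,a),\, b\vee\acc_\alpha(r)) & b \\
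 \hsE\alpha & \emptyset & R
   & \{\nxt_\alpha(r,a) : r\in R\}\cup\{\init_\alpha(a)\}
   & \bigvee_{r\in R}\acc_\alpha(r)
\end{array}
\]
where the middle column gives the form of the argument $q$. Then, for every
word $w$ and symbol $a$,
\[
  s_\varphi(a)=\init_\varphi(a), \qquad
  s_\varphi(wa)=\nxt_\varphi(s_\varphi(w),a), \qquad
  [w\models\varphi]=\acc_\varphi(s_\varphi(w)).
\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$. The first three rows are immediate. For the last
two, note that a single symbol has no proper prefix or suffix. The proper
prefixes of $wa$ are $w$ and the proper prefixes of $w$, which gives the row
of $\hsB\alpha$. The proper suffixes of $wa$ are $a$ and the words $va$ with
$v$ a proper suffix of $w$, which gives the row of $\hsE\alpha$.
\end{proof}

\subsection{Summaries of the suffixes of a word}

For a formula $\varphi$ and a word $w$, let
\[
  \Suf_\varphi(w) ~=~ \{\, s_\varphi(v) : v \text{ is a suffix of } w,
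  \text{ possibly } w \text{ itself} \,\}.
\]

\begin{example}
Let $\alpha=\hsB p$, $a=\{p\}$, and $b=\emptyset$. On the suffixes
$b,\ ab,\ bab,\ abab$ of the word $abab$, the $\alpha$-summaries are
$(0,0),\ (0,1),\ (0,0),\ (0,1)$. They change at every step, but take only two
values. The $\hsE\alpha$-summaries of the same suffixes can only grow: they
are $\emptyset$, then $\{(0,0)\}$, and then twice $\{(0,0),(0,1)\}$.
\end{example}

\begin{lemma}\label{lem:chain}
For every formula $\varphi$ and every word $w$, we have
$|\Suf_\varphi(w)|\le 2^{|\varphi|}$.
\end{lemma}

\begin{proof}
We fix $w$ and use induction on $\varphi$. The first four cases follow directly
from Definition~\ref{def:summary}:
\begin{align*}
  |\Suf_p(w)| &\le 2, &
  |\Suf_{\alpha\vee\beta}(w)| &\le |\Suf_\alpha(w)|\cdot|\Suf_\beta(w)|, \\
  |\Suf_{\neg\alpha}(w)| &= |\Suf_\alpha(w)|, &
  |\Suf_{\hsB\alpha}(w)| &\le 2\,|\Suf_\alpha(w)|.
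\end{align*}
Now let $\varphi=\hsE\alpha$. If $u$ and $v$ are suffixes of $w$ and $u$ is the
shorter one, then every proper suffix of $u$ is a proper suffix of $v$, so
\[
  s_\varphi(u) ~\subseteq~ s_\varphi(v) ~\subseteq~ \Suf_\alpha(w).
\]
Hence $\Suf_\varphi(w)$ is a chain of subsets of $\Suf_\alpha(w)$. Distinct
members of a chain have distinct cardinalities, and therefore
$|\Suf_\varphi(w)|\le|\Suf_\alpha(w)|+1\le 2^{|\alpha|}+1\le 2^{|\varphi|}$.
\end{proof}

\subsection{Construction of the automaton}

We write summaries as strings of bits, commas, and brackets, listing the
elements of each set in lexicographic order and without repetitions.

\begin{lemma}\label{lem:length}
Every $\varphi$-summary has length at most $2^{|\varphi|^2}$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$; letters and negations are immediate. In the
other cases, let $|\varphi|=k+1$, with $k\ge1$. The summary $s_\varphi(w)$ is a
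bracketed list of items, each of which is a bit or a summary for a formula of
size at most $k$. There are at most $2^k$ items: this is clear for a pair, and
for $\varphi=\hsE\alpha$ it follows from
$s_\varphi(w)\subseteq\Suf_\alpha(w)$ and Lemma~\ref{lem:chain}. So the length
is at most $2^k(2^{k^2}+1)+2\le 3\cdot2^{k^2+k}\le 2^{(k+1)^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automaton}]
The states are the $\varphi$-summaries of all words, together with a non-final
initial state. On a symbol $a$, the automaton moves from the initial state to
$\init_\varphi(a)$, and from a summary $q$ to $\nxt_\varphi(q,a)$. A summary
$q$ is final if $\acc_\varphi(q)=1$. By Lemma~\ref{lem:update} the automaton
accepts exactly the models of $\varphi$, and by Lemma~\ref{lem:length} its
states have the claimed length.

The three functions are computed by following the table of
Lemma~\ref{lem:update}, sorting each set and removing duplicates. The recursion
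has depth at most $n$. Each call stores a constant number of summaries for
subformulas of $\varphi$ and, in the case of $\hsE$, a list of at most $2^n$
such summaries. By Lemma~\ref{lem:length}, space $2^{O(n^2)}$ suffices.
\end{proof}

\section{Complexity of the satisfiability problem}\label{sec:complexity}

We can now prove the main result of~\cite{DMPS23}.

\begin{theorem}\label{thm:complexity}
Satisfiability of $\BE$ formulas over finite homogeneous interval structures is
\expspace-complete.
\end{theorem}

Section~\ref{subsec:upper} proves membership and Section~\ref{subsec:lower}
proves hardness.

\subsection{Satisfiability procedure}\label{subsec:upper}

Given $\varphi$ of size $n$, guess a word one symbol at a time and run the
automaton of Theorem~\ref{thm:automaton} on it, storing only the current state.
Accept when a final state is reached. This non-deterministic procedure has an
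accepting computation iff $\varphi$ is satisfiable, and it uses space
$2^{O(n^2)}$. By Savitch's theorem~\cite{Sav70}, non-deterministic and
deterministic exponential space coincide, so the problem is in \expspace. \qed

\subsection{Hardness}\label{subsec:lower}

The lower bound is known~\cite{BMMPS19}. We prove it using only formulas in the
normal form of~\cite{DMPS23}, whose definition we now recall.

Let $[B]\varphi=\neg\hsB\neg\varphi$ and $[E]\varphi=\neg\hsE\neg\varphi$. The
formula $\pi=[B]\mathrm{false}$ holds exactly on the words of length one. The
formula $[G]\xi=\xi\wedge[B]\xi\wedge[E]\xi\wedge[B][E]\xi$ says that every
factor satisfies $\xi$. Treating $\pi$ as an atom, the \emph{depth} of a
formula is the nesting depth of its modalities. A formula is in \emph{shallow
normal form} if it has the form $\psi\wedge[G]\xi$, where $\psi$ and $\xi$ have
depth at most $2$ and each letter $p$ occurs only within subformulas
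$\pi\wedge p$.

An instance of \emph{exponential corridor tiling} consists of a finite set $T$
of tiles, relations $H,V\subseteq T\times T$, two tiles $t_{\rm in}$ and
$t_{\rm fin}$, and a number $m\ge1$ in unary. A \emph{solution} is a grid with
rows of length $2^m$, listed row by row as a sequence $t_0,\dots,t_{L-1}$ of
tiles, such that
\begin{enumerate}
\item[(a)] $L$ is a positive multiple of $2^m$, $t_0=t_{\rm in}$, and
           $t_{L-1}=t_{\rm fin}$;
\item[(b)] $(t_i,t_{i+1})\in H$ whenever $2^m$ does not divide $i+1$;
\item[(c)] $(t_i,t_{i+2^m})\in V$ whenever $i+2^m<L$.
\end{enumerate}
Deciding whether a solution exists is a classical \expspace-complete problem
under polynomial-time many-one reductions (see~\cite{vEB97}, and~\cite{BMMPS19}
for the variant with an initial and a final tile).

\begin{proposition}\label{prop:hardness}
From an instance of exponential corridor tiling one can compute in polynomial
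time a formula in shallow normal form that is satisfiable iff the instance has
a solution.
\end{proposition}

\begin{proof}
The propositional letters are the tiles and the bits $c_0,\dots,c_{m-1}$ of a
counter, with $c_0$ least significant. For a letter $p$, let
$\first(p)=\hsB(\pi\wedge p)$ and $\last(p)=\hsE(\pi\wedge p)$. On words of
length at least two, these formulas test whether $p$ belongs to the first and
to the last symbol. Define the following formulas of depth at most $1$, where
$R\in\{H,V\}$:
\begin{align*}
 \mathrm{two} &= \neg\pi\wedge[B]\pi, \\
 \mathrm{same} &= \neg\pi\wedge\textstyle\bigwedge_{k<m}
     \big(\first(c_k)\leftrightarrow\last(c_k)\big), \\
 \mathrm{inc} &= \textstyle\bigwedge_{k<m}\Big(\last(c_k)\leftrightarrow
     \neg\big(\first(c_k)\leftrightarrow\bigwedge_{j<k}\first(c_j)\big)\Big), \\
 \mathrm{match}_R &= \textstyle\bigvee_{(t,t')\in R}
     \big(\first(t)\wedge\last(t')\big).
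\end{align*}
The formula $\mathrm{two}$ holds exactly on the words of length two. On such a
word, $\mathrm{inc}$ says that the second counter value is the first plus one,
modulo $2^m$. The reduction outputs $\psi\wedge[G]\xi$, where
$\xi=\xi_1\wedge\xi_2\wedge\xi_3\wedge\xi_4$ and
\begin{align*}
 \psi &= \first(t_{\rm in})\wedge\last(t_{\rm fin})\wedge
     \textstyle\bigwedge_{k<m}\big(\neg\first(c_k)\wedge\last(c_k)\big), \\
 \xi_1 &= \pi\rightarrow\textstyle\bigvee_{t\in T}\big((\pi\wedge t)\wedge
     \bigwedge_{t'\in T\setminus\{t\}}\neg(\pi\wedge t')\big), \\
 \xi_2 &= \mathrm{two}\rightarrow\mathrm{inc}, \\
 \xi_3 &= \big(\mathrm{two}\wedge\neg\textstyle\bigwedge_{k<m}\first(c_k)\big)
     \rightarrow\mathrm{match}_H, \\
 \xi_4 &= (\mathrm{same}\wedge\neg\hsB\mathrm{same})\rightarrow\mathrm{match}_V.
\end{align*}
This formula is in shallow normal form and can be written down in polynomial
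time.

A word $a_0\cdots a_{L-1}$ satisfies $\psi\wedge[G](\xi_1\wedge\xi_2)$ iff each
$a_i$ contains exactly one tile $t_i$, the counter value in $a_i$ is
$i\bmod 2^m$, and (a) holds. On such a word, $[G]\xi_3$ expresses (b).
Moreover, a factor $a_i\cdots a_j$ satisfies $\mathrm{same}$ iff $j-i$ is a
positive multiple of $2^m$. It therefore satisfies
$\mathrm{same}\wedge\neg\hsB\mathrm{same}$ iff $j-i=2^m$, so $[G]\xi_4$
expresses (c). Hence the models of $\psi\wedge[G]\xi$ are exactly the
solutions, annotated with their column numbers.
\end{proof}

This completes the proof of Theorem~\ref{thm:complexity}.

\subsection{Shallow normal form}

In~\cite{DMPS23}, the next theorem is the main step towards the upper bound.
Here it is a consequence of that bound.

\begin{theorem}\label{thm:normal}
There is a polynomial-time algorithm that maps every $\BE$ formula to an
equi-satisfiable formula in shallow normal form.
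\end{theorem}

\begin{proof}
By Section~\ref{subsec:upper}, satisfiability is in \expspace, so it has a
polynomial-time many-one reduction to exponential corridor tiling. Compose this
reduction with that of Proposition~\ref{prop:hardness}.
\end{proof}

\begin{remark}\label{rem:witnesses}
Unlike the proof above, the rewriting of~\cite{DMPS23} also relates the models
of the two formulas. Its combinatorial core, the exponential bound on
overlapping witnesses, follows at once from Lemma~\ref{lem:chain}. Fix a word
$a_0\cdots a_N$ and a position $x$. Suppose that $i\le x\le j$ and that
$a_i\cdots a_j$ satisfies $\varphi\wedge\neg\hsB\varphi$. Then $j$ is the least
$y\ge x$ such that $a_i\cdots a_y\models\varphi$. By Lemma~\ref{lem:update},
this position depends on $i$ only through
$s_\varphi(a_i\cdots a_x)\in\Suf_\varphi(a_0\cdots a_x)$. So the
prefix-minimal witnesses of $\varphi$ that contain $x$ have at most
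$2^{|\varphi|}$ distinct right endpoints. The bound for suffix-minimal
witnesses follows by reversing the word and exchanging $\hsB$ with $\hsE$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have shown that the \expspace{} upper bound for $\BE$ under homogeneity
follows from the direct translation of formulas into deterministic automata,
once one counts the states reached on the suffixes of a single word. The same
procedure solves model checking in exponential space: to find a finite path of
a Kripke structure that violates $\varphi$, guess the path and run the
automaton for $\neg\varphi$ along it.

The argument also indicates why $\BE$ is easier than the logic of the chop
operator. The subset construction for $\hsE$ starts a new run at every position
after the first, so the subsets reached on the suffixes of a word are nested.
For a general concatenation, the starting positions depend on where the input
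begins, and this nesting is lost. It would be interesting to determine which
other modalities of $\HS$ preserve a bound like that of Lemma~\ref{lem:chain}.

\end{document}
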